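\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SKIP}{\mathsf{SKIP}}
\newcommand{\ADV}{\mathsf{ADVANCE}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal Perfect $L_2$ Sampling Without Failure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A perfect $L_2$ sampler reads a turnstile stream and returns coordinate $i$ with probability $x_i^2/\|x\|_2^2$, up to additive error $1/\poly(n)$, but may declare failure with probability $\delta$. The best known samplers use $O(\log^3 n\log\frac1\delta)$ bits with polynomial update time [Jayaram and Woodruff, 2018], or $\tilde O(\log^3 n\log\frac1\delta)$ bits with expected polylogarithmic update time [Woodruff and Zhou, 2026]. We show that no dependence on $\delta$ is needed. We give a perfect $L_2$ sampler that never declares failure, uses $O(\log^3 n)$ bits including all of its randomness, and has worst-case $\polylog(n)$ update time. This space bound is optimal up to a constant factor. For every fixed $p\in(0,2)$, the same tools give a perfect $L_p$ sampler with the optimal $O(\log^2 n\log\frac1\delta)$ bits, removing the remaining $\poly(\log\log n)$ factor.
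\end{abstract}

\section{Introduction}
In the \emph{turnstile streaming model}, a vector $x\in\mathbb Z^n$ starts at zero and receives $\poly(n)$ updates $x_i\gets x_i+\Delta$. Each $\Delta$ is a positive or negative integer of magnitude at most $\poly(n)$. An algorithm sees each update once and must answer a query about the final vector. Its space is the number of bits it keeps between updates, and we count stored random bits as part of that space.

One of the basic queries asks for a random coordinate, chosen according to its share of $\|x\|_p^p$.

\begin{definition}
Fix $p>0$ and an arbitrarily large constant $c>0$. A \emph{perfect $L_p$ sampler with failure probability $\delta$} returns an element of $[n]\cup\{\bot\}$. For every $x\ne0$, it returns $\bot$ with probability at most $\delta$. Conditioned on not returning $\bot$, its output is within total variation distance $n^{-c}$ of the distribution $(|x_i|^p/\|x\|_p^p)_{i\in[n]}$.
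\end{definition}

The exponent $p=2$ is of particular interest. It is the last one at which polylogarithmic space suffices, and perfect samplers for larger $p$ are built from perfect $L_2$ samplers~\cite{WXZ25}.

\paragraph{Previous work.}
The first turnstile $L_p$ samplers for general $p\le2$, due to Monemizadeh and Woodruff~\cite{MW10}, distort each probability by a factor $1\pm\eps$. After improvements in~\cite{AKO11,JST11}, the space for constant $\eps$ stood at $O(\log^2n\log\frac1\delta)$ bits for $p<2$ and $O(\log^3n\log\frac1\delta)$ bits for $p=2$. Jayaram and Woodruff~\cite{JW18} obtained perfect samplers in the same space, except for a factor $(\log\log n)^2$ when $p<2$, but with polynomial update time. Swartworth, Woodruff, and Zhou~\cite{SWZ25} reduced the update time to $\polylog(n)$ for $p<2$, using $\tilde O(\log^2n\log\frac1\delta)$ bits. Here $\tilde O$ hides $\poly(\log\log n)$ factors. The work closest to ours is that of Woodruff and Zhou~\cite{WZ26}, who treat $p=2$ with $\tilde O(\log^3n\log\frac1\delta)$ bits and expected $\polylog(n)$ update time.

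\paragraph{Failure probability.}
The factor $\log\frac1\delta$ in these bounds comes from independent repetition. For $p<2$ it cannot be avoided. Kapralov et al.~\cite{KNPWWY17} showed that merely finding a nonzero coordinate, with error probability $\delta$ bounded away from $1$, takes $\Omega(\min\{n,t\log^2(n/t)\})$ bits, where $t=\log\frac1\delta$. A perfect sampler finds one with error probability at most $\delta+n^{-c}$. So for every $p$ and every $\delta\in[0,\frac13]$ it needs
\begin{equation}\label{eq:lower}
\Omega\left(\log^2n\cdot\min\left\{\log\tfrac1\delta,\ \log n\right\}\right)\text{ bits.}
\end{equation}
For $p=2$, Woodruff and Zhou~\cite[Section 1]{WZ26} also report a lower bound of $\Omega(\log^3n)$, which combines techniques of Jiang, Liu, and Yu~\cite{JLY26} with work of Swartworth and Woodruff. Thus moving to $p=2$ costs a logarithmic factor, and so does asking for success with high probability. The samplers above pay both factors and use at least order $\log^4n$ bits when $\delta=1/\poly(n)$.

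\paragraph{Our contributions.}
We show that the two costs do not multiply.

\begin{theorem}\label{thm:main}
For every constant $c>0$ there is a turnstile streaming algorithm that, for every $x\neq0$, always returns an index $i^*\in[n]$, and
\[\frac12\sum_{j=1}^n\left|\Pr[i^*=j]-\frac{x_j^2}{\|x\|_2^2}\right|\le n^{-c}.\]
The algorithm is a linear sketch. In the worst case it uses $O(\log^3n)$ bits of space and $\polylog(n)$ time per update.
\end{theorem}

Compared with the main theorem of~\cite{WZ26}, this removes the factor $\log\frac1\delta$, removes the $\poly(\log\log n)$ factor, and makes the update time worst-case. By~\eqref{eq:lower}, the space is optimal for $\delta=0$ and for all $\delta\le n^{-\Omega(1)}$. The lower bound reported in~\cite{WZ26} extends optimality to constant $\delta$. One component of the algorithm also settles the remaining exponents.

\begin{theorem}\label{thm:small}
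For all constants $p\in(0,2)$ and $c>0$ and every $\delta\in[0,\frac13]$, there is a perfect $L_p$ sampler with failure probability $\delta$ that uses $O(\log^2n\cdot\min\{\log\frac1\delta,\log n\})$ bits of space and $\polylog(n)$ time per update, both in the worst case.
\end{theorem}

This matches~\eqref{eq:lower}. Neither theorem uses a random oracle. In both, a query takes $n\polylog(n)$ time. We have not optimized the constants or the exponent of the update time, and we do not claim that the update time is optimal.

\section{Motivation and Applications}

\paragraph{Samplers as subroutines.}
An algorithm that samples from many different vectors usually needs every call to succeed. The same is true of an algorithm that queries one sketch at many times fixed in advance. With polynomially many calls, a union bound leads to $\delta=1/\poly(n)$. In this regime Theorem~\ref{thm:main} lowers the cost of each sketch from $O(\log^4n)$ to $O(\log^3n)$ bits.

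\paragraph{Distributed data.}
Machines that share a seed can sketch their own data and add the results. A coordinator therefore obtains a perfect $L_2$ sample of the aggregate from one message of $O(\log^3n)$ bits per machine, and never has to request a second attempt.

\paragraph{Information carried by failure.}
The probability of $\bot$ is allowed to depend on $x$, so the failure rate of a sampler may reveal properties of the data. The entire output of our $L_2$ sampler can be simulated, up to error $n^{-c}$, from one ideal sample.

\section{Algorithmic and Technical Overview}
\label{sec:overview}
Earlier samplers make independent attempts at one fixed target distribution. For $p=2$, each attempt takes $\Theta(\log^2n)$ counters. Our sampler instead has $O(\log n)$ \emph{rounds}, with $O(\log n)$ counters each on average. All rounds are maintained in parallel during the stream and are decoded one after another. When a round returns no index, the target for the later rounds changes so as to compensate exactly. Figure~\ref{fig:pipeline} gives an outline.

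\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm Pipeline: Perfect $L_2$ Sampling Without Failure}
\begin{enumerate}
\item \textbf{Residual target:} Keep a scale $\omega$. The current target is proportional to $f_\omega(x_i)$, a function of order $\min\{x_i^2,|x_i|/\omega\}$.
\item \textbf{Proposal:} Give each coordinate a Poisson number of weighted copies, and select a large copy using a sketch of geometrically distributed size.
\item \textbf{Normalization:} Accept the proposal with a coin whose bias cancels the unknown normalizing factors.
\item \textbf{Advance:} If nothing is accepted, increase $\omega$ and go to the next round.
\end{enumerate}
\end{minipage}}
\caption{Outline of the decoder.}
\label{fig:pipeline}
\end{figure}

\paragraph{Removing mass in layers.}
Let $M_\omega=\sum_if_\omega(x_i)$. For small $\omega$, the target $f_\omega(x_i)/M_\omega$ is exactly the $L_2$ distribution. A round outputs $i$ with probability
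\begin{equation}\label{eq:hazard}
\frac{f_\omega(x_i)-f_{\sigma\omega}(x_i)}{M_\omega},
\end{equation}
where $\sigma>1$ is a constant. Otherwise it replaces $\omega$ by $\sigma\omega$. These probabilities telescope, and after $O(\log n)$ rounds the remaining mass is polynomially small.

The layer~\eqref{eq:hazard} involves only coordinates with $|x_i|=\Omega(1/\omega)$, and on large coordinates it is roughly linear in $|x_i|$. It can therefore be sampled with the weights of an $L_1$ sampler, cut off at a level $q$ of order $1/(\omega^2M_\omega)$. With these weights the selected copy typically carries a constant fraction of the squared norm. With $L_2$ weights it may carry only a $1/\log n$ fraction. Moreover, $\omega^2M_\omega$ grows by a factor of at least $\sigma$ whenever we advance. Hence one round for each value $q=q_0\sigma^{-r}$ is enough, and all rounds can be set up before the stream begins.

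\paragraph{A constant number of copies.}
The noise seen by a selected copy must not depend on which coordinate it came from. Jayaram and Woodruff~\cite{JW18} arrange this by making polynomially many copies of each coordinate, and \cite{SWZ25,WZ26} simulate the limit of that construction. We keep the idea of duplication, but use a Poisson number of copies with mean at most $2$. The Mecke identity then gives the required independence exactly, and there is no tail to simulate.

\paragraph{Sketches of random size.}
A sketch with $O(\log n)$ counters is overwhelmed by noise with constant probability. That probability is a complicated function of $x$, and it would bias~\eqref{eq:hazard}. We instead draw a geometric variable $G$ in advance and use $O(G\log n)$ counters, which can handle noise of squared norm $O(G)$. We accept only if the measured noise matches $G$, and we reweight. The net effect of noise $v$ is then exactly a factor $e^{-v}$, whose average $\kappa$ has a closed form. The $O(\log n)$ geometric variables sum to $O(\log n)$ with high probability, so the total space can be capped.

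\paragraph{Exact normalization.}
It remains to divide by $\kappa M_\omega$, which we cannot estimate to polynomial accuracy. Both factors can be expressed through the characteristic functions of single counters. A \emph{Bernoulli factory} converts $O(\log n)$ such counters into a coin of the required bias.

\paragraph{Derandomization.}
Although a round stores $\Omega(\log^2n)$ bits, the distribution of its output is determined by computations with only $O(\log n)$ bits of state. Each round can therefore use its own seeds for Nisan's generator, of length $O(\log^2n)$. This is why no $\log\log n$ factor appears.

\paragraph{Origins of the tools.}
Random rescaling followed by heavy-hitter recovery goes back to~\cite{AKO11,JST11}. Dense Gaussian measurements were used for perfect sampling in~\cite{SWZ25}, and rejection steps driven by nearly unbiased estimators in~\cite{WXZ25}. Reading a moment from the cosine of a counter is due to Kane, Nelson, and Woodruff~\cite{KNW10}; Pettie and Wang~\cite{PW24} developed this for general L\'evy processes. Huber-type functions such as $f_\omega$ were sketched in~\cite{CW15}, and the use of Nisan's generator for sketches is due to Indyk~\cite{Ind06}. Bernoulli factories were introduced by Keane and O'Brien~\cite{KO94}, and Nacu and Peres~\cite{NP05} constructed fast ones for analytic functions. Section~\ref{sec:coins} gives a short proof of the batch form of their theorem that we need. Table~\ref{tab:comparison} compares the resulting bounds.

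\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Sampler} & \textbf{Exponent} & \textbf{Space (bits)} & \textbf{Update time}\\
\midrule
\cite{JW18} & $p=2$ & $O(\log^3n\log\frac1\delta)$ & $\poly(n)$\\
\cite{WZ26} & $p=2$ & $\tilde O(\log^3n\log\frac1\delta)$ & $\polylog(n)$ in expectation\\
Theorem~\ref{thm:main} & $p=2$ & $O(\log^3n)$, with $\delta=0$ & $\polylog(n)$\\
\midrule
\cite{JW18} & $p<2$ & $\tilde O(\log^2n\log\frac1\delta)$ & $\poly(n)$\\
\cite{SWZ25} & $p<2$ & $\tilde O(\log^2n\log\frac1\delta)$ & $\polylog(n)$\\
Theorem~\ref{thm:small} & $p<2$ & $O(\log^2n\log\frac1\delta)$ & $\polylog(n)$\\
\bottomrule
\end{tabular}
\caption{Perfect samplers for turnstile streams, without a random oracle.}
\label{tab:comparison}
\end{table}

\section{Preliminaries}
We assume that $x\ne0$ and that $n$ exceeds a suitable constant. Throughout, $k=\lceil C_k\log n\rceil$, where the constant $C_k$ is chosen last. A quantity is \emph{negligible} if its magnitude is at most $n^Ce^{-k/C}$ for a constant $C$ that does not depend on $C_k$. We write $a\approx b$ if $a-b$ is negligible. A sum of $\poly(n,k)$ uniformly negligible terms is negligible, and a large $C_k$ makes it smaller than any prescribed inverse polynomial.

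Until Section~\ref{sec:prg}, we work with exact real numbers and fully independent random variables.

\subsection{Probability Distributions}
A \emph{sign of mean $\mu$} is a $\{-1,1\}$-valued random variable with expectation $\mu$. A \emph{coin of bias $b$} succeeds with probability $b$; it is the same thing as a sign of mean $2b-1$. Randomized rounding turns any random variable in $[-1,1]$ into a sign with the same mean. By Hoeffding's inequality, the average of $m$ independent signs exceeds its mean by at least $t$ with probability at most $e^{-mt^2/2}$, and the same bound holds for the lower tail.

Let $\nu$ be a measure with finite total mass $|\nu|$. A \emph{Poisson sample from $\nu$} is a multiset $\Pi$ of $N$ independent points with law $\nu/|\nu|$, where $N$ is Poisson with mean $|\nu|$. If $|\nu|=O(1)$, then $\Pr[N>k]$ is negligible. The next two identities follow by conditioning on $N$; see~\cite{LP17}.

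\begin{fact}\label{fact:poisson}
For bounded measurable functions $\varphi$ and $\Phi$:
\begin{enumerate}
\item $\E\prod_{w\in\Pi}\varphi(w)=\exp\left(-\int(1-\varphi)\,d\nu\right)$.
\item (Mecke identity) $\E\sum_{w\in\Pi}\Phi(w,\Pi\setminus\{w\})=\int\E\,\Phi(w,\Pi)\,\nu(dw)$.
\end{enumerate}
\end{fact}

\subsection{Streaming Algorithms}
We use three standard results. The first two are stated after taking the median of $O(k)$ repetitions.

\begin{theorem}[Norm estimation \cite{AMS99,KNW10}]\label{thm:norm}
For fixed $p\in(0,2]$, a linear sketch with $O(\log^2n)$ bits and $\polylog(n)$ update time returns $R$ such that $\|x\|_p\le R\le2\|x\|_p$, except with negligible probability.
\end{theorem}

\begin{theorem}[\textsc{CountSketch} \cite{CCF04}]\label{thm:cs}
Let $y$ have dimension $\poly(n)$. A linear sketch with $O(k/\eps^2)$ counters and $O(k\log n)$ random bits estimates every entry of $y$ to within $\eps\|y\|_2$, except with negligible probability. An update changes $O(k)$ counters.
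\end{theorem}

\begin{theorem}[Nisan's generator \cite{Nis92}]\label{thm:nisan}
Let $L\le2^S$. There is a generator that expands $O(S\log L)$ random bits into $L$ blocks of $S$ bits, each computable in $\poly(S)$ time, with the following property. For every branching program with $2^S$ states that reads the blocks once and in order, the distribution of the final state is within total variation distance $2^{-S}$ of its distribution under uniform blocks.
\end{theorem}

\section{Analysis of the Residual Distribution}
\label{sec:residual}
This section constructs $f_\omega$. We begin with a filter that ignores small inputs and can be evaluated using $k$ coins. We then integrate it over scales to obtain $f_\omega$. Finally, we give a Fourier representation that makes $M_\omega$ accessible to a linear sketch.

\subsection{A Smooth Filter}
Let $\chi(u)=\max\{0,-u\}^4$. Let $S_k$ be a sum of $k$ independent signs of mean $\mu$, and put $P(\mu)=\E\,\chi(S_k/k)$. Define
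\[B(t)=P\left(\tfrac12\cos t\right),\qquad\psi(t)=B(t)\,\mathbf 1[|t|\ge1],\qquad c_0=\int_1^\infty\psi(u)u^{-3}\,du,\qquad c_*=2^{-12}.\]
The functions $B$ and $\psi$ are even and take values in $[0,1]$. Since $P$ is a polynomial of degree at most $k$, we can write $B(t)=\sum_{j=0}^k\beta_j\cos jt$.

\begin{lemma}[Properties of the filter]\label{lem:filter}
The following hold, with constants independent of $k$.
\begin{enumerate}
\item $|B'|=O(1)$, and $|\beta_j|=O(j^{-4})$ for $j\ge1$.
\item The quantities $\sup_t|B(t)-\psi(t)|$, $B(0)$, and $B''(0)$ are negligible.
\item $c_*\le c_0\le\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nabla$ denote the forward difference with step $2/k$. Differentiating the binomial probabilities gives
\begin{equation}\label{eq:bernstein}
P^{(l)}(\mu)=\frac{k!}{2^l(k-l)!}\,\E\left[(\nabla^l\chi)\left(\frac{S_{k-l}-l}{k}\right)\right].
\end{equation}
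For $1\le l\le4$, the function $\chi^{(l-1)}$ is $24$-Lipschitz on $[-1,1]$. Hence $|\nabla^l\chi|\le24(2/k)^l$ and $|P^{(l)}|\le24$. So the first four derivatives of $B$ are $O(1)$, and integrating by parts four times bounds $\beta_j$.

If $|t|\le1$, then $\frac12\cos t\ge\frac14$, so $B(t)\le\Pr[S_k<0]\le e^{-k/32}$. Next, $B''(0)=-\frac12P'(\frac12)$. For $l=1$, the difference in~\eqref{eq:bernstein} vanishes unless $S_{k-1}\le0$. When $\mu=\frac12$, this event has probability at most $e^{-(k-1)/8}$. This proves the second item.

Since $\chi$ is convex, $B(t)\ge\chi(\frac12\cos t)\ge2^{-8}$ on $[\frac{2\pi}3,\frac{4\pi}3]$. The integral of $u^{-3}$ over this interval is $\frac{27}{32\pi^2}>2^{-4}$, so $c_0\ge c_*$. The upper bound follows from $\psi\le1$.
\end{proof}

\subsection{Interpolating Between Squares and Absolute Values}
Define
\[g(t)=\int_1^\infty\psi(st)\,\frac{ds}{s^3},\qquad h(t)=\int_0^1g(wt)\,\frac{dw}{w^2},\qquad f_\omega(t)=\frac{h(\omega t)}{\omega^2},\qquad M_\omega=\sum_{i=1}^nf_\omega(x_i).\]

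\begin{lemma}[Shape of the residual]\label{lem:shape}
If $|t|\le1$, then $g(t)=h(t)=c_0t^2$. For all $t\in\R$ and $\sigma\ge1$,
\begin{gather}
g(t)-\sigma^{-2}g(\sigma t)=\int_1^\sigma\psi(st)\,\frac{ds}{s^3},\label{eq:layer}\\
\sigma h(t)\le h(\sigma t)\le\sigma^2h(t),\label{eq:growth}\\
c_*\min\{t^2,|t|\}\le h(t)\le|t|.\label{eq:huber}
\end{gather}
\end{lemma}
\begin{proof}
We may assume $t>0$. Changing variables gives
\[g(t)=t^2\int_t^\infty\psi(u)u^{-3}\,du,\qquad h(t)=t\int_0^tg(u)u^{-2}\,du.\]
These formulas yield~\eqref{eq:layer}. They also yield the first claim, because $\psi$ vanishes on $(-1,1)$. The second formula shows that $h(t)/t$ is nondecreasing, which gives the lower bounds in~\eqref{eq:growth} and~\eqref{eq:huber}. By~\eqref{eq:layer}, $g(\sigma t)\le\sigma^2g(t)$, which gives the upper bound in~\eqref{eq:growth}. Finally, $g\le\frac12$, so $h(t)/t\le c_0+\frac12\int_1^\infty u^{-2}\,du\le1$.
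\end{proof}

From now on we fix the constants
\[q_0=\frac{c_*}2,\qquad\alpha=\frac{c_*^2}8,\qquad\sigma=1+\frac{\alpha}{5000},\qquad Z=\int_1^\sigma\frac{ds}{s^3}\le\frac\alpha{5000}.\]
For $0<q\le q_0$, let $\nu_q$ be the measure with density $qw^{-2}$ on $[q,1]$, together with an atom of mass $1$ at $w=q$. Its total mass is $2-q$. Put
\[\Lambda=\Lambda(q,\omega)=q\sum_ih(\omega x_i)=q\omega^2M_\omega.\]
We call the pair $(q,\omega)$ \emph{balanced} if $\alpha\le\Lambda\le c_*/4$.

\begin{lemma}[Identities for balanced pairs]\label{lem:balanced}
Let $(q,\omega)$ be balanced, and write $t_i=\omega x_i$. Then
\begin{gather}
\sum_i\int g(wt_i)\,\nu_q(dw)=\Lambda,\label{eq:mass}\\
\sum_i\int\min\{w^2t_i^2,1\}\,\nu_q(dw)\le\frac12,\label{eq:noise}\\
\int_1^\sigma\!\!\int\psi(swt_i)\,\nu_q(dw)\,\frac{ds}{s^3}=\Lambda\cdot\frac{f_\omega(x_i)-f_{\sigma\omega}(x_i)}{M_\omega}\quad\text{for all }i.\label{eq:rate}
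\end{gather}
\end{lemma}
\begin{proof}
We first check that $q|t_i|\le\frac14$. This is clear if $|t_i|\le1$. Otherwise~\eqref{eq:huber} gives $c_*q|t_i|\le\Lambda\le c_*/4$.

Suppose that $\varphi(u)=au^2$ for $|u|\le\frac14$, where $a$ may be zero. The atom of $\nu_q$ contributes $\varphi(qt_i)=aq^2t_i^2=q\int_0^q\varphi(wt_i)w^{-2}\,dw$. Therefore
\[\int\varphi(wt_i)\,\nu_q(dw)=q\int_0^1\varphi(wt_i)\,\frac{dw}{w^2}.\]
Taking $\varphi=g$ proves~\eqref{eq:mass}. For $\varphi(u)=\min\{u^2,1\}$, the right side is at most $2q\min\{t_i^2,|t_i|\}\le2qh(t_i)/c_*$, and summing over $i$ proves~\eqref{eq:noise}. For $\varphi(u)=\int_1^\sigma\psi(su)s^{-3}\,ds$, identity~\eqref{eq:layer} shows that the right side equals
\[q\left(h(t_i)-\sigma^{-2}h(\sigma t_i)\right)=q\omega^2\left(f_\omega(x_i)-f_{\sigma\omega}(x_i)\right).\]
Since $q\omega^2=\Lambda/M_\omega$, this proves~\eqref{eq:rate}.
\end{proof}

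\subsection{A Fourier Representation}
Write $\beta_j^\pm=\max\{\pm\beta_j,0\}$. Define measures $\rho_\pm$ on $[1,k]$ and functions $g_\pm$ by
\[\rho_\pm(d\lambda)=\sum_{j=1}^k\beta_j^\pm j^2\,\mathbf 1[1\le\lambda\le j]\,\frac{d\lambda}{\lambda^3},\qquad g_\pm(t)=\int(1-\cos\lambda t)\,\rho_\pm(d\lambda).\]

\begin{lemma}\label{lem:fourier}
There is an absolute constant $C_1\ge1$ such that $|\rho_\pm|\le C_1$ and $0\le g_\pm(t)\le C_1\min\{t^2,1\}$. Moreover, $g(t)\approx g_+(t)-g_-(t)$ uniformly in $t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:filter}, both $|\rho_\pm|\le\sum_j|\beta_j|j^2$ and $\int\lambda^2\rho_\pm(d\lambda)\le\sum_j|\beta_j|j^2\ln j$ are $O(1)$. The bound on $g_\pm$ follows from $1-\cos u\le\min\{u^2/2,2\}$.

We have $B(t)=B(0)-\sum_j\beta_j(1-\cos jt)$ and $B''(0)=-\sum_j\beta_jj^2$. Substituting $\lambda=js$ in the $j$-th term,
\begin{align*}
\int_1^\infty B(st)\,\frac{ds}{s^3}
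&=\frac{B(0)}2-\sum_{j=1}^k\beta_jj^2\int_j^\infty(1-\cos\lambda t)\,\frac{d\lambda}{\lambda^3}\\
&=\frac{B(0)}2+B''(0)\int_1^\infty(1-\cos\lambda t)\,\frac{d\lambda}{\lambda^3}+g_+(t)-g_-(t).
\end{align*}
By Lemma~\ref{lem:filter}, the left side is $\approx g(t)$ and the first two terms on the last line are negligible.
\end{proof}

\section{The Algorithmic Oracle: Coins of Prescribed Bias}
\label{sec:coins}
Our counters will supply signs of an unknown mean $\mu$, and the decoder will need signs of mean $F(\mu)$. We show that $O(l)$ input signs yield $l$ output signs with exponentially small error. As in~\cite{NP05}, the general case reduces to linear $F$.

\subsection{Amplifying a Bias}
For $X\in\{-1,1\}^m$ with average $\bar X$, and for $0\le j\le m$, define
\[Q_j(t)=\E_\iota\prod_{a=1}^j(t-X_{\iota(a)})=\frac{j!}{m!}\,\frac{d^{m-j}}{dt^{m-j}}\prod_{a=1}^m(t-X_a),\]
where $\iota:[j]\to[m]$ is a uniformly random injection. By Rolle's theorem, all roots of $Q_j$ are real and lie in $[-1,1]$. We will replace the $m$ signs by these roots, as in the classical proof of Newton's inequalities. Roots of high derivatives are known to concentrate (see, e.g.,~\cite{Rav20}), and for signs there is a direct argument.

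\begin{lemma}\label{lem:roots}
If $0<\theta\le1$ and $l\le\theta^2m/8$, then every root of $Q_l$ is within $\theta$ of $\bar X$.
\end{lemma}
\begin{proof}
Given $\iota(1),\dots,\iota(j)$, the mean of $t-X_{\iota(j+1)}$ is $\frac1{m-j}\big(m(t-\bar X)-\sum_{a\le j}(t-X_{\iota(a)})\big)$. Also, $(t-X_a)^2=2t(t-X_a)+1-t^2$. Together these give, for $1\le j<m$,
\[(m-j)Q_{j+1}=\big(m(t-\bar X)-2jt\big)Q_j-j(1-t^2)Q_{j-1}.\]
Fix $t\in[\bar X+\theta,1]$. We claim that $Q_j(t)\ge\frac\theta2Q_{j-1}(t)>0$ for $1\le j\le l$. For $j=1$, this holds because $Q_0=1$ and $Q_1=t-\bar X$. If it holds for some $j<l$, then
\[(m-j)Q_{j+1}(t)\ge\left(m\theta-2j-\frac{2j}\theta\right)Q_j(t)\ge\frac{m\theta}2\,Q_j(t),\]
so it holds for $j+1$. Thus $Q_l$ has no root in $[\bar X+\theta,1]$. Negating $X$ excludes $[-1,\bar X-\theta]$.
\end{proof}

\begin{lemma}[Amplification]\label{lem:amplify}
Let $A\ge1$ and $\mu_0\in[-1,1]$ be known, and suppose $|\mu-\mu_0|\le\frac1{4A}$. From $m=\lceil128A^2\ln(4A)\,l\rceil$ independent signs of mean $\mu$, one can produce $l$ independent signs of mean $A(\mu-\mu_0)$, up to total variation distance $e^{-l}$.
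\end{lemma}
\begin{proof}
Given the input $X$, define a signed measure of total mass $1$ on $\{-1,1\}^l$ by
\[W_X(b)=\E_\iota\prod_{a=1}^l\frac{1+b_aA(X_{\iota(a)}-\mu_0)}2.\]
The input signs are independent, so $\E_XW_X$ is exactly the desired distribution. For every $X$ we also have $\sum_b|W_X(b)|\le(2A)^l$.

Call $X$ \emph{typical} if $|\bar X-\mu_0|\le\frac1{2A}$. We show that $W_X\ge0$ for typical $X$. Let $r_1,\dots,r_l$ be the roots of $Q_l$, and let $e_j$ be the $j$-th elementary symmetric polynomial. Comparing coefficients in the definition of $Q_l$ gives $e_j(r)/\binom lj=e_j(X)/\binom mj$ for all $j\le l$. Hence every multilinear polynomial has the same mean at $(X_{\iota(1)},\dots,X_{\iota(l)})$ as at a uniformly random permutation $(r_{\pi(1)},\dots,r_{\pi(l)})$ of the roots. In particular,
\[W_X(b)=\E_\pi\prod_{a=1}^l\frac{1+b_aA(r_{\pi(a)}-\mu_0)}2.\]
Lemma~\ref{lem:roots} with $\theta=\frac1{4A}$ gives $|r_a-\mu_0|\le\frac3{4A}$, so every factor is positive.

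The algorithm samples from $W_X$ if $X$ is typical, and otherwise returns a fixed string. The input is atypical with probability at most $2e^{-m/(32A^2)}\le2(4A)^{-4l}$. The total variation error is therefore at most $(4A)^{-4l}(1+(2A)^l)\le e^{-l}$.
\end{proof}

The roots are needed only in the analysis. The product defining $W_X(b)$ depends only on how often each pair $(b_a,X_{\iota(a)})$ occurs. So for constant $A$, we can compute and sample from $W_X$ in $\poly(l)$ time.

\subsection{Analytic Functions of a Bias}

\begin{theorem}[Batch Bernoulli factory]\label{thm:factory}
Fix a compact interval $I\subseteq[-1,1]$ and a function $F$ that is holomorphic near $I$ and satisfies $F(I)\subset(-1,1)$. From $O(l)$ independent signs of unknown mean $\mu\in I$, one can produce $l$ independent signs of mean $F(\mu)$, up to total variation distance $O(e^{-l})$. The constants depend only on $F$ and $I$.
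\end{theorem}
\begin{proof}
For $\mu_0\in I$, let $a_j$ be the Taylor coefficients of $F$ at $\mu_0$. By compactness and Cauchy's estimates, there is a constant $A\ge1$ such that, for all $\mu_0\in I$, the Taylor series represents $F$ within distance $1/A$ of $\mu_0$ and $\sum_{j\ge0}|a_j|(2/A)^j\le1$.

Let $\mu_0$ be the point of $I$ nearest to the average of $O(l)$ input signs. Then $|\mu-\mu_0|\le\frac1{4A}$ except with probability $e^{-l}$. Apply Lemma~\ref{lem:amplify} to fresh inputs to obtain a pool of $3l$ signs of mean $A(\mu-\mu_0)$.

To produce one output, choose $J=j$ with probability $|a_j|A^{-j}$, and return $\sgn(a_j)$ times the product of $j$ unused signs from the pool. With the remaining probability, set $J=0$ and return a fair sign. With an unlimited pool, the outputs would be independent with mean $\sum_ja_j(\mu-\mu_0)^j=F(\mu)$. Since $\E\,2^J\le2$, Markov's inequality shows that $l$ outputs need more than $3l$ signs with probability at most $2^l/2^{3l}$.
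\end{proof}

We apply this theorem only with $l=\Theta(k)$, so its error is negligible. We use a fixed finite list of affine, logarithmic, and reciprocal functions. Their Taylor coefficients are explicit, and each call takes $\poly(k)$ time.

\section{Statistical Recovery and End-to-End Correctness}
We first build the selector that proposes a coordinate. We then normalize its output to obtain a round, derandomize, and combine the rounds.

\subsection{Selecting a Large Copy}
\label{sec:selector}
Let $D=[n]\times[k]$. The \emph{selector} is the following sketch of a vector $y\in\R^D$. Before the stream, it draws $G$ with $\Pr[G=j]=2^{-j}$ for $j\ge1$. If $G>k$, it stores nothing and returns $\bot$. Otherwise it stores:
\begin{itemize}
\item a \textsc{CountSketch} of $y$ with $\eps=1/(4\sqrt{33G})$;
\item $O(k)$ independent \emph{groups}, each of which is a vector $Y=\sum_{\zeta\in D}y_\zeta\gamma_\zeta$, where the $\gamma_\zeta\sim\calN(0,I_d)$ are independent and $d=100G+2$.
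\end{itemize}
In total there are $O(Gk)$ counters.

A query consists of $\omega>0$ and $s\in[1,2]$. For $\xi\in D$, write
\[z_\xi=\omega y_\xi,\qquad v_\xi=\sum_{\zeta\ne\xi}z_\zeta^2.\]
Given a candidate $\xi$ and a group, let $\gamma=\gamma_\xi$, with first two entries $\gamma^{(1)},\gamma^{(2)}$. Let $\gamma^\perp$ be the unit vector in the direction $(\gamma^{(2)},-\gamma^{(1)},0,\dots,0)$. The decoder can compute
\[U=\omega\langle\gamma,Y\rangle/\|\gamma\|_2^2,\qquad U'=\omega\langle\gamma^\perp,Y\rangle.\]
Conditioned on $\gamma$, these have the laws
\begin{equation}\label{eq:gauss}
U\sim\calN\left(z_\xi,\,v_\xi/\|\gamma\|_2^2\right),\qquad U'\sim\calN(0,v_\xi).
\end{equation}
Algorithm~\ref{alg:select} describes the query. Each group is used at most once, and the two coins are constructed in the proof below. Let $\theta_j(v)$ be the probability that $K=j$ in the noise test when $v_\xi=v$. By~\eqref{eq:gauss}, it does not depend on $G$.

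\begin{algorithm}[htb]
\caption{Querying the selector at $(\omega,s)$}
\label{alg:select}
\begin{algorithmic}[1]
\State Choose $\xi$ uniformly among the $132G$ indices with the largest estimated magnitudes
\State Using $k$ groups, set $\hat v=\frac3{2k}\sum(U')^2$ and $K=\max\{1,\lceil\hat v/8\rceil\}$
\State If $K\ne G$, return $\bot$ \Comment{noise test}
\State Flip a coin of bias $G2^Ge^{-v_\xi}/8$; if it fails, return $\bot$ \Comment{reweighting}
\State Flip a coin of bias $B(sz_\xi)$; if it fails, return $\bot$ \Comment{filter}
\State \Return $\xi$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Selection probabilities]\label{lem:select}
For all fixed $y$, $\omega$, $s$, all $\xi\in D$, and all $j\in[k]$,
\begin{align}
\Pr[G=j\text{ and the output is }\xi]&\approx\tfrac1{1056}\,\psi(sz_\xi)\,\theta_j(v_\xi)\,e^{-v_\xi},\label{eq:selj}\\
\Pr[\text{the output is }\xi]&\approx\tfrac1{1056}\,\psi(sz_\xi)\,e^{-v_\xi}.\label{eq:sel}
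\end{align}
\end{lemma}
\begin{proof}
Write $z=z_\xi$ and $v=v_\xi$, and condition on $G=j$. The choice of candidate is independent of the groups, so~\eqref{eq:gauss} holds conditioned on choosing $\xi$.

\emph{The noise test.} By the Chernoff bound for chi-squared variables, $v\le\hat v\le2v$ except with negligible probability. When this holds, $K=j$ implies $v\le8j$. For $j\ge2$, it also implies $v>4(j-1)\ge2j$. Put $I_1=[0,8]$ and $I_j=[2j,8j]$ for $j\ge2$. If $v\notin I_j$, then $\theta_j(v)$ is negligible, and so are both sides of~\eqref{eq:selj}. We may therefore assume $v\in I_j$.

\emph{The reweighting coin.} By~\eqref{eq:gauss}, $\cos(\sqrt{2/j}\,U')$ has mean $\mu=e^{-v/j}\in[e^{-8},1]$. Theorem~\ref{thm:factory} yields a coin of bias $\mu/2$. If $j\ge2$, then $\mu\in[e^{-8},e^{-2}]$, and the theorem also yields $j-1\le k$ coins of bias $4\mu$. We require all of these coins to succeed, together with a coin of known bias $j2^{-j}$. Up to negligible error, this has probability
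\[j2^{-j}\cdot\frac\mu2\cdot(4\mu)^{j-1}=\frac{j2^je^{-v}}8.\]

\emph{The filter coin.} Let $\phi=\E\exp(-s^2v/(2\|\gamma\|_2^2))$. By~\eqref{eq:gauss},
\[\E\cos(sU)=\phi\cos(sz),\qquad\E\cos(sU'/\|\gamma\|_2)=\phi.\]
Since $\E\|\gamma\|_2^{-2}=\frac1{d-2}=\frac1{100j}$ and $s^2v\le32j$, Jensen's inequality gives $\phi\ge e^{-0.16}>0.8$. Apply Theorem~\ref{thm:factory} on $[0.8,1]$ to obtain $k$ signs of mean $1/(2\phi)$. Multiply each by a fresh sign of mean $\phi\cos(sz)$. This gives $k$ independent signs of mean $\frac12\cos(sz)$. The coin succeeds with probability $\chi$ of their average, so its bias is $\approx B(sz)$.

\emph{The candidate.} If $|sz|<1$, then $B(sz)$ is negligible and $\psi(sz)=0$, so~\eqref{eq:selj} holds. Otherwise $z^2\ge\frac14$, and so $z^2+v\le33jz^2$. Equivalently, $|y_\xi|\ge\tau$, where $\tau=\|y\|_2/\sqrt{33j}$. Except with negligible probability, all \textsc{CountSketch} errors are at most $\tau/4$. Then every index whose estimate is at least as large in magnitude as that of $\xi$ has true magnitude at least $\tau/2$. There are at most $132j$ such indices, so $\xi$ is chosen with probability $\approx\frac1{132j}$.

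The left side of~\eqref{eq:selj} is thus, up to negligible error,
\[2^{-j}\cdot\frac1{132j}\cdot\theta_j(v)\cdot\frac{j2^je^{-v}}8\cdot\psi(sz),\]
which is the right side. To get~\eqref{eq:sel}, sum over $j\le k$ and note that $e^{-v}\sum_{j>k}\theta_j(v)$ is negligible. Indeed, either $v>4k$, or $K>k$ forces $\hat v>2v$.
\end{proof}

We apply the selector to weighted copies of $x$. Let $\nu$ be a measure on $(0,\infty)$ with $|\nu|\le2$. For each $i$, draw an independent Poisson sample $w_{i,1},\dots,w_{i,N_i}$ from $\nu$. Set $y_{(i,l)}=w_{i,l}x_i$ for $l\le\min\{N_i,k\}$, and set the other entries to zero. This vector is linear in $x$. We say that the selector \emph{proposes $i$} if it returns $(i,l)$ for some $l$. Let
\[V=\omega^2\sum_i\sum_{l\le N_i}w_{i,l}^2x_i^2.\]

\begin{lemma}[The noise factor is common to all coordinates]\label{lem:mecke}
For every measurable $\Theta:[0,\infty)\to[0,1]$ and every $i\in[n]$,
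\[\E\sum_{l=1}^k\psi(sz_{(i,l)})\,\Theta(v_{(i,l)})\approx\E[\Theta(V)]\int\psi(s\omega wx_i)\,\nu(dw).\]
\end{lemma}
\begin{proof}
Unused entries contribute nothing, since $\psi(0)=0$. Without the cap at $k$ copies, the two sides are equal: condition on the samples of the other coordinates and apply the Mecke identity. The cap changes the left side by at most $\E[N_i\mathbf 1[\max_{i'}N_{i'}>k]]$. This is negligible by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Normalizing One Round}
\label{sec:round}
A \emph{round at level $q$} has two independent parts. The first is a selector applied to copies drawn from $\nu_q$. The second is the \emph{normalizer}. Let $\rho_\circ=\calN(0,2)$. For each $\rho\in\{\rho_+,\rho_-,\rho_\circ\}$, the normalizer stores $O(k)$ independent counters
\[Y=\sum_ix_i\sum_{(\lambda,w)\in\Pi_i}\pm\lambda w.\]
Here the $\Pi_i$ are independent Poisson samples from $\rho\otimes\nu_q$ and the signs are fair, all drawn afresh for each counter.

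\begin{lemma}[Normalizer]\label{lem:normalizer}
Let $(q,\omega)$ be balanced, and let $\kappa=\E e^{-V}$ for copies drawn from $\nu_q$. Up to negligible total variation distance, the normalizer yields an estimate $\hat\Lambda$ with $|\hat\Lambda-\Lambda|\le\alpha/2$ and an independent coin of bias $1056Z/(\kappa\Lambda)$.
\end{lemma}
\begin{proof}
Write $t_i=\omega x_i$. Averaging over the signs and applying Fact~\ref{fact:poisson} gives
\[\E\cos(\omega Y)=\exp\left(-\sum_i\iint(1-\cos(\lambda wt_i))\,\rho(d\lambda)\,\nu_q(dw)\right).\]
For $\rho_\circ$, this is $\exp(-\sum_i\int(1-e^{-w^2t_i^2})\,\nu_q(dw))$, which equals $\kappa$ by Fact~\ref{fact:poisson} again. By~\eqref{eq:noise}, $\kappa\ge e^{-1/2}$. For $\rho_\pm$, it is $e^{-\Lambda_\pm}$, where $\Lambda_\pm=\sum_i\int g_\pm(wt_i)\,\nu_q(dw)$. Lemma~\ref{lem:fourier}, together with~\eqref{eq:noise} and~\eqref{eq:mass}, shows that $0\le\Lambda_\pm\le C_1$ and that $\tilde\Lambda:=\Lambda_+-\Lambda_-\approx\Lambda$.

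Apply Theorem~\ref{thm:factory} with $F(\mu)=-\ln(\mu)/(2C_1)$ on $[e^{-C_1},1]$. This yields $\Theta(k)$ signs of mean $\Lambda_+/(2C_1)$ and as many of mean $\Lambda_-/(2C_1)$. A fair choice between a sign of the first kind and a negated sign of the second kind has mean $\tilde\Lambda/(4C_1)$. Let $\hat\Lambda$ be $4C_1$ times the average of $k$ such signs. Its accuracy follows from Hoeffding's inequality.

Multiply further signs of mean $\tilde\Lambda/(4C_1)$ by signs of mean $\kappa$. The products have mean $\mu=\kappa\tilde\Lambda/(4C_1)$, which lies in $[\alpha/(8C_1),1]$. On this interval, the function $b(\mu)=1056Z/(4C_1\mu)$ satisfies $0<b(\mu)\le2112Z/\alpha<\frac12$. Theorem~\ref{thm:factory} with $F=2b-1$ gives a coin of bias $1056Z/(\kappa\tilde\Lambda)\approx1056Z/(\kappa\Lambda)$.
\end{proof}

\begin{algorithm}[htb]
\caption{Querying a round at scale $\omega$}
\label{alg:round}
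\begin{algorithmic}[1]
\State Obtain $\hat\Lambda$ and the coin from Lemma~\ref{lem:normalizer}
\State If $\hat\Lambda>\frac52\alpha$, return $\SKIP$
\State Draw $s\in[1,\sigma]$ with density $s^{-3}/Z$, and query the selector at $(\omega,s)$
\State If the selector proposes $i$ and the coin succeeds, return $i$
\State \Return $\ADV$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[One round]\label{lem:round}
Let $(q,\omega)$ be balanced, and let $u$ be the probability that Algorithm~\ref{alg:round} does not return $\SKIP$. Then $u\approx1$ if $\Lambda<2\alpha$, and $u\approx0$ if $\Lambda>3\alpha$. Moreover,
\[\Pr[\text{output }i]\approx u\cdot\frac{f_\omega(x_i)-f_{\sigma\omega}(x_i)}{M_\omega}\quad\text{for all }i,\qquad\Pr[\ADV]\approx u\cdot\frac{M_{\sigma\omega}}{M_\omega}.\]
\end{lemma}
\begin{proof}
The claims about $u$ follow from the accuracy of $\hat\Lambda$. Combine~\eqref{eq:sel}, Lemma~\ref{lem:mecke} with $\Theta(v)=e^{-v}$, and~\eqref{eq:rate}. Up to negligible error, the selector proposes $i$ with probability
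\[\frac\kappa{1056Z}\int_1^\sigma\!\!\int\psi(s\omega wx_i)\,\nu_q(dw)\,\frac{ds}{s^3}=\frac{\kappa\Lambda}{1056Z}\cdot\frac{f_\omega(x_i)-f_{\sigma\omega}(x_i)}{M_\omega}.\]
The selector is independent of the normalizer, whose coin cancels the first factor on the right. Summing over $i$ and subtracting from $u$ gives the probability of $\ADV$.
\end{proof}

\subsection{Derandomization}
\label{sec:prg}
We now remove the assumptions of exact arithmetic and free randomness. In our applications, $1/q$ and $\omega$ are at most $\poly(n)$. The measure $\nu$ is either $\nu_q$ or the Pareto measure $pw^{-1-p}\,dw$ on $[1,\infty)$.

\begin{lemma}\label{lem:implement}
A selector applied to Poisson copies can be implemented with $O(G\log^2n)$ bits, and a normalizer with $O(\log^2n)$ bits, including all seeds. Both have worst-case $\polylog(n)$ update time. For every fixed $x$ and every fixed query, their output distributions change negligibly. For the selector, this also holds conditioned on $G=1$.
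\end{lemma}
\begin{proof}
\emph{Finite precision.} Cap every Poisson sample at $k$ points. Generate Gaussians by the Box--Muller formula, and generate Poisson counts, weights, and $s$ by inverting their distribution functions. To sample from $\rho_\pm$, choose $j$ with probability proportional to $\beta_j^\pm(j^2-1)$, and then choose $\lambda\in[1,j]$ by inversion. The $\beta_j$ are rationals with $O(k)$ bits and can be computed in $\poly(k)$ time. Thus, for any constant $C$, each variable can be replaced by an $O(k)$-bit number computed from $O(k)$ random bits in $\poly(k)$ time. Except with probability $2^{-k}$, the replacement is within $2^{-Ck}$ of the ideal value, and equals it if the variable is discrete. The decoder's own probabilities are computed to the same precision. Counters are maintained exactly and have $O(k)$ bits.

Outside an event of negligible probability, all ideal variables have magnitude $2^{O(k)}$, and all Gaussian norms by which we divide are at least $2^{-k}$. So for large $C$, rounding the Gaussians of the selector (with $y$ fixed) and the coefficients of the normalizer changes $\hat v$ and the argument of each cosine negligibly. Cosines enter the decoder only through randomized rounding to signs, so these signs can be coupled to agree except with negligible probability. The value $\hat v$ is only compared with $8,16,\dots,8k$. If $v_\xi=0$, the ideal $\hat v$ is zero. Otherwise $\ln\hat v$ is a shifted logarithm of a chi-squared variable and has density $O(\sqrt k)$. Hence the comparisons change with negligible probability. In particular, Lemma~\ref{lem:select} remains true for every fixed $y$ with $O(k)$-bit entries.

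It remains to account for rounding the weights that define $y$. This changes $z_\xi$ and $v_\xi$ negligibly. Now $\psi\approx B$, both $B$ and $e^{-v}$ are Lipschitz, and $\theta_1$ is $O(\sqrt k)$-Lipschitz in $\ln v$ with $\theta_1\approx1$ on $[0,4]$. So the right sides of~\eqref{eq:sel}, and of~\eqref{eq:selj} with $j=1$, change negligibly.

\emph{Pseudorandomness.} We store $G$ and the \textsc{CountSketch} hash functions explicitly. Coins tossed during a query need not be stored in advance. For the remaining randomness we use three independent seeds from Theorem~\ref{thm:nisan}, with $S=O(k)$ and $L=\poly(n)$. Each has $O(\log^2n)$ bits. The branching programs below are used only in the analysis, so they may depend on $x$ and on the query.

The first seed generates the Gaussians of the selector. Fix $y$, $G$, the hash functions, and the decoder's coins. This fixes the candidate $\xi$. Order the Gaussians by group, then by counter within the group, then by index in $D$. A program reading them in this order computes one counter at a time and remembers the coefficient of $\xi$ in it. For the current group, it keeps the running values of $\langle\gamma,Y\rangle$ and $\|\gamma\|_2^2$ and the first two entries of $\gamma$ and $Y$. At the end of the group, it either adds to $\hat v$ or records one sign. There are $O(k)$ groups, so the state has $O(k)$ bits. The final state determines the output. Therefore Lemma~\ref{lem:select} holds with pseudorandom Gaussians, for every fixed $y$.

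The second seed generates the copies. By Lemma~\ref{lem:select}, the probability of returning $\xi$ is, up to negligible error, the expectation of a $[0,1]$-valued function of the pair $(y_\xi,\sum_{\zeta\ne\xi}y_\zeta^2)$. For each fixed $\xi$, a program with $O(k)$ bits of state computes this pair in one pass over the counts and weights. So each of these $nk$ probabilities changes negligibly.

The third seed generates the coefficients of the normalizer, ordered by counter. With the decoder's coins fixed, a program computes one counter at a time and keeps only the resulting sign. Its state again has $O(k)$ bits and determines the output.

\emph{Resources.} The selector has $O(Gk)$ counters and the normalizer has $O(k)$, each of $O(k)$ bits. An update to $x_i$ regenerates and uses $\poly(k)$ variables, each in $\poly(k)$ time.
\end{proof}

\subsection{End-to-End Correctness}
Let $q_r=q_0\sigma^{-r}$. Choose $T=O(\log n)$ so that both $q_Tn/(\alpha c_*)$ and $e^{-T/2}$ are at most $n^{-c}/3$. Algorithm~\ref{alg:main} is the complete sampler.

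\begin{algorithm}[htb]
\caption{Perfect $L_2$ sampling without failure}
\label{alg:main}
\begin{algorithmic}[1]
\State Draw the variables $G_0,\dots,G_{T-1}$ for $T$ independent rounds
\State If $\sum_rG_r>4T$, store nothing and return the index $1$
\State During the stream, maintain round $r$ at level $q_r$ for each $r$, and an $L_2$ norm sketch
\State At query time, obtain $R$ from Theorem~\ref{thm:norm} and set $\omega\gets1/\max\{R,1\}$
\For{$r=0,\dots,T-1$}
\State Query round $r$ at scale $\omega$
\State If it returns an index, return that index
\State If it returns $\ADV$, set $\omega\gets\sigma\omega$
\EndFor
\State \Return the index $1$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:implement} and the cap on $\sum_rG_r$, the space is $O(T\log^2n)=O(\log^3n)$ and the update time is $\polylog(n)$, both in the worst case. The event $\sum_rG_r>4T$ has the same probability as seeing fewer than $T$ heads in $4T$ fair tosses, which is at most $e^{-T/2}$. At a cost of $n^{-c}/3$ in total variation distance, we may therefore analyze the algorithm without the cap. The rounds are then independent. The scale passed to round $r$ depends only on the norm sketch and on earlier rounds, so Lemmas~\ref{lem:round} and~\ref{lem:implement} apply to it.

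\emph{The pairs stay balanced.} Condition on $\|x\|_2\le R\le2\|x\|_2$, and let $\omega_0=1/R$. Then $|\omega_0x_i|\le1$, so $f_{\omega_0}(x_i)=c_0x_i^2$ by Lemma~\ref{lem:shape}. Hence
\[\Lambda(q_0,\omega_0)=q_0c_0\,\omega_0^2\|x\|_2^2\in\left[\frac{q_0c_*}4,\frac{q_0}2\right]=\left[\alpha,\frac{c_*}4\right].\]
Now suppose $(q_r,\omega)$ is balanced, with value $\Lambda$. Except with negligible probability, $\SKIP$ occurs only if $\Lambda\ge2\alpha$, and $\ADV$ only if $\Lambda\le3\alpha$. In the first case, the next value is $\Lambda/\sigma\in[\alpha,c_*/4]$. In the second case, \eqref{eq:growth} puts the next value in $[\Lambda,\sigma\Lambda]\subseteq[\alpha,6\alpha]$, and $6\alpha\le c_*/4$. In both cases the next pair is balanced.

\emph{Little mass remains at the end.} Suppose $(q_T,\omega)$ is balanced. By~\eqref{eq:huber}, $M_\omega\le\|x\|_1/\omega$. Since also $q_T\omega^2M_\omega\ge\alpha$, we get $M_\omega^2\le\|x\|_1^2\,q_TM_\omega/\alpha$. Therefore
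\[M_\omega\le M^*:=\frac{q_Tn\|x\|_2^2}\alpha.\]

\emph{The output distribution.} Let $\pi_\omega(i)=f_\omega(x_i)/M_\omega$. We claim that there is a negligible $\eta$ with the following property. If the loop is entered at round $r$ with $(q_r,\omega)$ balanced, then the final output is within total variation distance
\[\frac{M^*}{M_\omega}+(T-r)\eta\]
of $\pi_\omega$. We argue by downward induction on $r$. For $r=T$, the bound is at least $1$. For $r<T$, let $u$ be as in Lemma~\ref{lem:round}, and write
\[\pi_\omega(i)=(1-u)\,\pi_\omega(i)+u\,\frac{f_\omega(x_i)-f_{\sigma\omega}(x_i)}{M_\omega}+u\,\frac{M_{\sigma\omega}}{M_\omega}\,\pi_{\sigma\omega}(i).\]
By that lemma, the three terms correspond to $\SKIP$, to an immediate output, and to $\ADV$. Let $\eta$ bound the total error in these probabilities plus the probability of moving to an unbalanced pair. Applying the induction hypothesis to the first and third terms, the distance is at most
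\[(1-u)\frac{M^*}{M_\omega}+u\,\frac{M_{\sigma\omega}}{M_\omega}\cdot\frac{M^*}{M_{\sigma\omega}}+(T-r-1)\eta+\eta=\frac{M^*}{M_\omega}+(T-r)\eta.\]
This proves the claim.

Finally, $\pi_{\omega_0}(i)=x_i^2/\|x\|_2^2$, and $M^*/M_{\omega_0}\le q_Tn/(\alpha c_*)\le n^{-c}/3$. For large enough $C_k$, the term $T\eta$ and the error probability of the norm sketch sum to at most $n^{-c}/3$. The total distance is at most $n^{-c}$.
\end{proof}

\subsection{Exponents Below Two}
For $p<2$, a single selector with $G=1$ already succeeds with constant probability, and no normalizer is needed.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Maintain an $L_p$ norm sketch, and condition on $\|x\|_p\le R\le2\|x\|_p$. Set $\omega=(\frac{2-p}4)^{1/p}/R$ and $t_i=\omega x_i$. Then $\frac{2-p}{16}\le\sum_i|t_i|^p\le\frac{2-p}4$, and in particular $|t_i|\le1$.

A \emph{trial} is a selector with $G$ fixed to $1$, applied to copies drawn from $\nu(dw)=pw^{-1-p}\,dw$ on $[1,\infty)$, and queried at $(\omega,1)$. By Lemma~\ref{lem:implement}, it takes $O(\log^2n)$ bits. Since $\psi$ vanishes on $(-1,1)$,
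\[\int\psi(wt_i)\,\nu(dw)=c_p|t_i|^p,\qquad\text{where }c_p=p\int_1^\infty\psi(u)u^{-1-p}\,du\ge pc_*.\]
Let $\Theta(v)=\theta_1(v)e^{-v}$. Dividing~\eqref{eq:selj} by $\Pr[G=1]=\frac12$ and applying Lemma~\ref{lem:mecke}, we obtain
\[\Pr[\text{the trial proposes }i]\approx\frac{c_p\,\E[\Theta(V)]}{528}\,|t_i|^p.\]
The right side is proportional to $|x_i|^p$. To bound it from below, note that
\[\E\sum_i\sum_{l\le N_i}\min\{w_{i,l}^2t_i^2,1\}\le\sum_i|t_i|^p\int_0^\infty\min\{u^2,1\}\,pu^{-1-p}\,du=\frac2{2-p}\sum_i|t_i|^p\le\frac12.\]
By Markov's inequality, the double sum is less than $1$ with probability at least $\frac12$, and then $V<1$. Since $\theta_1\approx1$ on $[0,1]$, we get $\E[\Theta(V)]\ge\frac16$. So a trial proposes an index with probability bounded below by a constant depending only on $p$.

If $\delta\ge n^{-c-1}$, run $O(\log\frac1\delta)$ independent trials, and return the first proposal, or $\bot$ if there is none. The failure probability is at most $\delta/2$ plus a negligible term. Conditioned on success, the output is at negligible distance from the $L_p$ distribution. Choose $C_k$ so that both negligible terms are at most $n^{-c-1}/2$. If $\delta<n^{-c-1}$, run this algorithm with failure probability $n^{-c-1}$, and return the index $1$ in place of $\bot$. In both cases there are $O(\log n)$ trials, so the update time is $\polylog(n)$.
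\end{proof}

\end{document}
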